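\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An inhomogeneous PME: a short proof of the asymptotics]
{An inhomogeneous porous medium equation with slowly decaying data:
a short proof of the asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muratori, Petitt and Quir\'os proved that solutions of $\rho u_t=\Delta(u^m)$
become self-similar for large times if the density behaves like $|x|^{-\gamma}$ and
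the datum, which may change sign, behaves like a non-integrable power
$|x|^{-\alpha}$. We give a short proof of both their convergence theorems, in
weighted $L^p$ spaces and in $L^\infty(\R^N)$, including the construction of the
limit profile. It rests on Kato's inequality, the mean value property of subharmonic
functions and the homogeneity of the equation. It uses no Moser iteration,
compactness argument or H\"older estimate. Uniform convergence is obtained for
densities that are only measurable.
\end{abstract}

\keywords{Porous medium equation; inhomogeneous media; large-time behavior;
self-similar solutions; uniform convergence.}

\maketitle

\section{Introduction}

This note concerns the large-time behavior of the \emph{inhomogeneous porous medium
equation}
\begin{equation}\label{wpme}
\begin{cases}
\rho\,u_t=\Delta(u^m) & \text{in } \R^N\times(0,+\infty)\,,\\
u=u_0 & \text{on } \R^N\times\{0\}\,,
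\end{cases}
\end{equation}
where $N\ge3$, $m>1$ and $u^m:=|u|^{m-1}u$. At infinity the density $\rho$ resembles
$c|x|^{-\gamma}$, with $\gamma\in[0,2)$, and the datum resembles $b|x|^{-\alpha}$,
with $\alpha\in(0,N-\gamma)$. The total mass is therefore infinite.

For finite mass, the attractor is a Barenblatt solution. This goes back to Friedman
and Kamin \cite{FK} when $\rho\equiv1$, and to Reyes and V\'azquez \cite{RV} for
slowly decaying densities. For infinite mass and $\rho\equiv1$, convergence on
expanding balls was studied by Alikakos and Rostamian \cite{AR} and by Kamin and Ughi
\cite{KU}. Well-posedness for large data is due to B\'enilan, Crandall and Pierre
\cite{BCP}, and in the weighted case to Muratori and Petitt \cite{MP}; see
\cite{GMPS} for later developments.

The theorems we reprove belong to Muratori, Petitt and Quir\'os \cite{MPQ}, whose
argument is the only one we know. They show that the rescaled solution converges to a
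self-similar solution $\U$ in weighted $L^p$ spaces, and also uniformly in $\R^N$ if
$\rho$ is $C^1$ away from the origin with $|\nabla\rho|\le C|x|^{-\gamma-1}$. Their
$L^p$ theorem needs a smoothing effect, obtained by Moser iteration, and the
continuity of solutions with respect to the density, obtained by a long compactness
argument. Their uniform theorem needs in addition H\"older estimates for degenerate
parabolic equations, barriers at the origin (with a second Moser iteration) and a
separate estimate of the tails.

We replace these steps by three observations.
\begin{enumerate}[(1)]
\item After a small time shift, $\U$ solves the equation \emph{with the rescaled
density} up to an explicit small error. One $L^1$ estimate thus compares the rescaled
solution directly with $\U$.
\item That estimate only requires $\norm{u(t)}_\infty^{m-1}$ to be integrable at
$t=0$. A smoothing effect with a non-optimal exponent is enough, and it follows from
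the mean value inequality.
\item Time averages of $u^m$ solve a Poisson equation, so the same mean value
inequality makes them converge uniformly. By homogeneity, $u^m$ at a \emph{fixed} time
is trapped between two such averages, those of the solutions with data
$u_0\pm\eta|u_0|$.
\end{enumerate}
Step (3) needs no sign condition on $u$ and no regularity of $\rho$, and it treats the
origin and infinity like any other point. The profile of $\U$ is constructed by a
short argument that does not split into cases.

Several ingredients are borrowed. The setting, the rescaling and the uniformly local
norm are those of \cite{MPQ}. Coupling a local $L^1$ estimate with an $L^\infty$ bound
is the scheme of \cite{BCP,MP,MPQ}. The use of homogeneity is due to B\'enilan and
Crandall \cite{BC}; step (3) is a two-sided variant of their argument, which we have
not seen elsewhere. Deriving smoothing effects from their inequality by potential
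theory, without iteration, is an idea of Bonforte and V\'azquez \cite{BV}, developed
in \cite{BE}. Integrating the equation in time is classical, see e.g.\ \cite{P}.
Identity \eqref{int} below is used in \cite{MPQ}, and the logarithmic slope is a usual
phase-plane variable \cite[Chapter 16]{V}. No result of \cite{MPQ} is used in our
proofs.

\section{Preliminary material and statements of the main results}

We fix $N\ge3$, $m>1$, $\gamma\in[0,2)$, $\alpha\in(0,N-\gamma)$ and $b,c>0$, and set
\[
\beta:=\frac1{\alpha(m-1)+2-\gamma}\,,\qquad \lambda_\alpha:=\alpha\beta\,,\qquad
\rho_\infty(x):=c\,|x|^{-\gamma}\,,\qquad h(x):=b\,|x|^{-\alpha}\,.
\]

\subsection{Conditions on the weight}
The density is measurable and, for some $\underline C,\overline C>0$,
\begin{equation}\label{rho1}
\underline C\,(1+|x|)^{-\gamma}\le\rho(x)\le\overline C\,|x|^{-\gamma}
\qquad\text{a.e.\ in }\R^N.
\end{equation}
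For $\xi\ge1$, the rescaled density $\rho_\xi(x):=\xi^\gamma\rho(\xi x)$ obeys the same
bounds. We assume that
\begin{equation}\label{rho2}
\rho_\xi\to\rho_\infty\quad\text{in }L^1_{\rm loc}(\R^N)\quad\text{as }\xi\to+\infty\,.
\end{equation}

\subsection{Assumptions on the initial data}
Following \cite{MPQ}, let
\[
\norm f_{0,\rho}:=\sup_{|z|\ge1}\,|z|^{-\frac{\gamma(N-2)}2}
\int_{B_{|z|^{\gamma/2}}(z)}|f|\,\rho\,dx\,.
\]
A positive function $\Phi\in C^2(\R^N)\cap L^\infty(\R^N)$ is \emph{admissible} if,
for some $K>0$,
\begin{equation}\label{adm}
|\Delta\Phi|\le K\,(1+|x|)^{-\gamma}\,\Phi\,,\qquad
\int_{\R^N}\Phi\,|x|^{-\alpha-\gamma}\,dx<+\infty\,.
\end{equation}
(In \cite{MPQ} a bound on $\nabla\Phi$ is also imposed; we do not need it.) Given
$u_0\in L^1_{\rm loc}(\R^N,\rho)$, put $u_{0\xi}(x):=\xi^\alpha u_0(\xi x)$. We will
assume either
\begin{equation}\label{HA}
\limsup_{\xi\to+\infty}\norm{u_{0\xi}}_{0,\rho_\xi}<+\infty
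\qquad\text{and}\qquad
\lim_{\xi\to+\infty}\int_{\R^N}|u_{0\xi}-h|\,\Phi\,\rho_\xi\,dx=0
\end{equation}
for an admissible $\Phi$, or
\begin{equation}\label{HB}
\lim_{\xi\to+\infty}\norm{u_{0\xi}-h}_{0,\rho_\xi}=0\,.
\end{equation}

\subsection{The self-similar solution}
The limit profile is a positive function $g\in C^2((0,+\infty))\cap C([0,+\infty))$
such that
\begin{equation}\label{ode}
\begin{cases}
(g^m)''+\frac{N-1}r\,(g^m)'+c\beta\,r^{-\gamma}\,(r g'+\alpha g)=0
 & \text{for } r>0\,,\\
g'(r)=o(r^{-\gamma/2}) & \text{as } r\to0^+,\\
r^\alpha g(r)\to b & \text{as } r\to+\infty\,.
\end{cases}
\end{equation}

\begin{pro}[The self-similar solution]\label{profile}
Problem \eqref{ode} has exactly one such solution $g_\alpha$. The function
$\U(x,t):=t^{-\lambda_\alpha}g_\alpha(t^{-\beta}|x|)$ satisfies
$\rho_\infty\,\U_t=\Delta(\U^m)$ in $\mathcal D'(\R^N)$ for every $t>0$, and
\begin{equation}\label{Ubounds}
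0<\U\le C\min\{t^{-\lambda_\alpha},h\}\,,\qquad |\U_t|\le \frac Ct\,\U\,,\qquad
\lim_{t\to0^+}\U(x,t)=h(x)\quad\forall x\ne0\,.
\end{equation}
Replacing $b$ by $\mu b$, with $\mu>0$, turns $\U$ into $\mu\,\U(x,\mu^{m-1}t)$.
\end{pro}

\subsection{Well-posedness}
From the existence theory we take the following facts, valid under \eqref{rho1}; see
\cite[Proposition 3.3, Theorem 2.2 and Subsection 3.4]{MP}.
\begin{enumerate}[(W1)]
\item Each datum $f\in L^1(\R^N,\rho)\cap L^\infty(\R^N)$, which we call
\emph{regular}, has a unique weak energy solution $u$. It is bounded, it belongs to
$C([0,+\infty);L^1(\R^N,\rho))$, and $\norm{u(t)}_\infty$ is nonincreasing. It is a
strong solution: $\rho\,u_t=\Delta(u^m)\in L^1_{\rm loc}(\R^N\times(0,+\infty))$.
Ordered data give ordered solutions.
\item Suppose that $\int_{B_R}|u_0|\,\rho\,dx=O(R^{N-\gamma})$ as $R\to+\infty$. Then
the solutions with the regular data $\max\{-j,\min\{u_0,j\}\}\,\chi_{B_j}$ converge in
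$L^1_{\rm loc}(\R^N,\rho)$ as $j\to\infty$, at every time $t>0$. Their limit is, by
definition, \emph{the solution} of \eqref{wpme}.
\end{enumerate}
The growth condition in (W2) holds under either \eqref{HA} or \eqref{HB}; see the end
of Appendix \ref{app}. By uniqueness, if $u$ has the regular datum $f$ and $\mu>0$,
then
\begin{equation}\label{hom}
\mu\,u(x,\mu^{m-1}t)\quad\text{is the solution with datum }\mu f\,.
\end{equation}
Likewise, $\xi^\alpha u(\xi x,\xi^{1/\beta}t)$ is the solution with density $\rho_\xi$
and datum $\xi^\alpha f(\xi x)$.

\subsection{Main results and paper organization}

\begin{thm}[Weighted $L^p$ convergence]\label{thmA}
Assume \eqref{rho1}, \eqref{rho2} and \eqref{HA}. Then the solution $u$ of
\eqref{wpme} satisfies, for every $p\in[1,\infty)$,
\[
\lim_{t\to+\infty}\norm{t^{\lambda_\alpha}u(t^\beta x,t)-g_\alpha(|x|)}
_{L^p(\R^N,\Phi|x|^{-\gamma})}=0\,.
\]
The convergence also holds in $L^\infty(B_R)$ for every $R>0$.
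\end{thm}

\begin{thm}[Uniform convergence]\label{thmB}
Assume \eqref{rho1}, \eqref{rho2} and \eqref{HB}. Then the solution $u$ of
\eqref{wpme} satisfies
\[
\lim_{t\to+\infty}\norm{t^{\lambda_\alpha}u(t^\beta x,t)-g_\alpha(|x|)}
_{L^\infty(\R^N)}
=\lim_{t\to+\infty}t^{\lambda_\alpha}\norm{u(t)-\U(t)}_{L^\infty(\R^N)}=0\,.
\]
\end{thm}

Theorem \ref{thmA} contains \cite[Theorem 2.5]{MPQ}. Theorem \ref{thmB} is
\cite[Theorem 2.8]{MPQ} without the hypotheses on $\nabla\rho$.

Section \ref{apriori} contains the estimates, and Section \ref{conv} proves the two
theorems together. Proposition \ref{profile} is proved, independently, in Section
\ref{secode}. Appendix \ref{app} checks some elementary properties of the norms.

The letter $C$ denotes constants that may depend on the fixed parameters, on
$\underline C,\overline C,\Phi$ and on the bound $a$ introduced in Proposition
\ref{smooth}. They do not depend on the particular density satisfying \eqref{rho1}.

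\section{A priori estimates}\label{apriori}

In this section $\rho$ is any density satisfying \eqref{rho1}.

\subsection{Two norms and a mean value inequality}
Set
\[
d(z):=\tfrac14(1+|z|)^{\gamma/2}\,,\qquad D_z:=B_{d(z)}(z)\,,\qquad
sD_z:=B_{s\,d(z)}(z)\,.
\]
The function $d$ is $\frac14$-Lipschitz. Hence $d$ is comparable to $d(z)$ in $3D_z$,
and
\begin{equation}\label{drho}
d(z)^{-2}\le C\rho\qquad\text{a.e.\ in }3D_z\,.
\end{equation}
We work with the norms
\[
\norm F_*:=\sup_{z\in\R^N}d(z)^{2-N}\int_{D_z}|F|\,dx\,,\qquad
\norm F_\Phi:=\int_{\R^N}|F|\,\Phi\,dx\,,
\]
and write $\norm\cdot_X$ for either of them. Both are bounded by $C\norm F_{L^1(\R^N)}$.
The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{norms}
\begin{enumerate}[\rm(a)]
\item $\norm{f\rho}_*\le C\norm f_{0,\rho}$ for every $f$.
\item If $\int_{D_z}|F|\,dx\le\int_{2D_z}|G|\,dx$ for all $z$, then
$\norm F_X\le C\norm G_X$.
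\item The norm $\norm{|x|^{-\alpha-\gamma}}_X$ is finite. If
$|F_j|\le C|x|^{-\alpha-\gamma}$ and $F_j\to0$ locally in measure, then
$\norm{F_j}_X\to0$.
\end{enumerate}
\end{lem}

All our pointwise estimates come from the following inequality.

\begin{lem}\label{mean}
Let $w\in L^\infty(\R^N)$ satisfy $-\Delta w\le A\,|x|^{-\gamma}$ in
$\mathcal D'(\R^N)$, with $A\ge0$. Then, for a.e.\ $z$ and all $\varepsilon\in(0,1]$,
\[
w(z)\le C\varepsilon^{-N}\,d(z)^{2-N}\int_{D_z}|w|\,\rho\,dx
+CA\,\varepsilon^{2-\gamma}.
\]
\end{lem}

\begin{proof}
The function $\psi(x):=|x|^{2-\gamma}/[(2-\gamma)(N-\gamma)]$ satisfies
$\Delta\psi=|x|^{-\gamma}$, so $w+A\psi$ is subharmonic. With $r:=\varepsilon d(z)$,
at every Lebesgue point $z$ of $w$ we have
\[
w(z)\le\frac1{|B_r|}\int_{B_r(z)}w\,dx
+\frac A{|B_r|}\int_{B_r(z)}\big(\psi-\psi(z)\big)\,dx\,.
\]
By \eqref{drho}, the first term is bounded as claimed. The second is at most
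$CA\,r^2(r+|z|)^{-\gamma}$. For $|z|\ge2r$ this follows from Taylor's formula, since
the linear term has zero mean. For $|z|<2r$ it follows from
$0\le\psi\le Cr^{2-\gamma}$ in $B_{3r}$. Finally $r+|z|\ge\varepsilon(1+|z|)/4$,
whence $r^2(r+|z|)^{-\gamma}\le\varepsilon^{2-\gamma}$.
\end{proof}

\subsection{Stability and smoothing estimates}
We first compare a solution with an approximate solution $V$. We will only take $V=0$
and $V=\U(\cdot,\cdot+\tau)$ with $\tau>0$.

\begin{pro}\label{stab}
Let $u$ be the solution with a regular datum $f$. Let $V$ be bounded on
$\R^N\times[0,+\infty)$ and $C^1$ in time, with $|x|^\alpha(|V|+|V_t|)$ bounded.
Suppose that
\[
|\rho\,V_t-\Delta(V^m)|\le E
\]
for some time-independent $E\in L^1_{\rm loc}(\R^N)$. Put
$M(t):=\max\{\norm{u(t)}_\infty,\norm{V(t)}_\infty\}$. Then, for all $t>0$,
\[
\norm{(u(t)-V(t))\rho}_X\le
C\exp\!\Big(C\int_0^tM(s)^{m-1}ds\Big)
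\Big(\norm{(f-V(0))\rho}_X+t\norm E_X\Big).
\]
\end{pro}

\begin{proof}
Kato's inequality \cite{K} states that $\sign(w)\Delta w\le\Delta|w|$ in $\mathcal D'$
whenever $w,\Delta w\in L^1_{\rm loc}$. Applied to $w=u^m-V^m$, which has the sign of
$u-V$, it gives
\[
\rho\,\partial_t|u-V|\le\Delta|u^m-V^m|+E\,.
\]
We test this with a smooth $\phi$ such that $\chi_{D_z}\le\phi\le\chi_{2D_z}$ and
$|\Delta\phi|\le Cd(z)^{-2}$. Using \eqref{drho} and
$|u^m-V^m|\le mM^{m-1}|u-V|$, and integrating in time, we obtain
\[
\int_{D_z}|u(t)-V(t)|\,\rho\,dx\le\int_{2D_z}\Big(|f-V(0)|\,\rho+tE
+C\int_0^tM(s)^{m-1}|u(s)-V(s)|\,\rho\,ds\Big)dx\,.
\]
The function $Y(t):=\norm{(u(t)-V(t))\rho}_X$ is finite and continuous, by (W1) and
Lemma \ref{norms}(c). By Lemma \ref{norms}(b),
\[
Y(t)\le C\,Y(0)+Ct\norm E_X+C\int_0^tM(s)^{m-1}\,Y(s)\,ds\,,
\]
and Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{pro}\label{smooth}
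Let $u$ be the solution with a regular datum $f$ such that $\norm{f\rho}_*\le a$. Then
\[
\norm{u(t)}_\infty\le C\,(1+t^{-\sigma})\quad\forall t>0\,,\qquad\text{where }
\sigma:=\Big(m-1+\frac{2-\gamma}N\Big)^{-1}<\frac1{m-1}\,.
\]
\end{pro}

\begin{proof}
Since $|u|$ lies below the solution with datum $|f|$, we may assume $f\ge0$. Put
$M(t):=\norm{u(t)}_\infty$. By \eqref{hom} and comparison,
$\mu\,u(\mu^{m-1}t)\ge u(t)$ for $\mu\ge1$. Differentiating at $\mu=1$ gives the
B\'enilan--Crandall inequality $u+(m-1)t\,u_t\ge0$. Thus, for a.e.\ $t$,
\[
-\Delta\big(u(t)^m\big)\le C\,t^{-1}M(t)\,|x|^{-\gamma}.
\]
Let $t_*$ be the largest $t\le1$ with $\int_0^tM^{m-1}ds\le1$. For $t\le t_*$,
Proposition \ref{stab} with $V=0$ gives $\norm{u(t)\rho}_*\le C$. Lemma \ref{mean}
with $w=u(t)^m\le M^{m-1}u(t)$ then yields, for a.e.\ $t\le t_*$,
\[
M^m\le C_0\,\varepsilon^{-N}M^{m-1}+C_0\,\varepsilon^{2-\gamma}\,t^{-1}M
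\qquad\forall\varepsilon\in(0,1]\,.
\]
If $M\ge2C_0$, the choice $\varepsilon^N=2C_0/M$ absorbs the first term on the right
and leaves $M^{1/\sigma}\le C/t$. So in any case $M(t)\le Ct^{-\sigma}$ for a.e.\
$t\le t_*$. Now either $t_*=1$, or
\[
1=\int_0^{t_*}M^{m-1}ds\le C\,t_*^{1-\sigma(m-1)}.
\]
Hence $t_*\ge1/C$. Since $M$ is nonincreasing, the estimate follows for all $t>0$.
\end{proof}

\section{Asymptotic convergence}\label{conv}

Both theorems follow from one statement about regular data. We let $\Omega:=\R^N$ if
$X=*$, and we let $\Omega$ be an arbitrary ball if $X=\Phi$. In both cases
\begin{equation}\label{Omega}
\sup_{z\in\Omega}d(z)^{2-N}\int_{D_z}|F|\,dx\le C_\Omega\norm F_X\,.
\end{equation}

\begin{pro}\label{key}
Let the densities $\rho_k$ satisfy \eqref{rho1} and converge to $\rho_\infty$ in
$L^1_{\rm loc}(\R^N)$. Let $u_k$ be the solution with density $\rho_k$ and a regular
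datum $f_k$, where
\begin{equation}\label{hypk}
\norm{f_k\rho_k}_*\le a\,,\qquad\lim_{k\to\infty}\norm{(f_k-h)\rho_k}_X=0\,.
\end{equation}
Then
\begin{equation}\label{concl}
\lim_{k\to\infty}\,\sup_{1\le t\le2}\norm{(u_k(t)-\U(t))\rho_k}_X=0
\qquad\text{and}\qquad
\lim_{k\to\infty}\norm{u_k(1)-\U(1)}_{L^\infty(\Omega)}=0\,.
\end{equation}
\end{pro}

\begin{proof}
By Proposition \ref{smooth} and \eqref{Ubounds}, $u_k$ and $\U$ are bounded by $C$ for
$t\ge1$.

\medskip
\noindent\textbf{Claim 1:} \emph{The first limit in \eqref{concl} holds.}

Fix $\tau>0$ and let $V(t):=\U(t+\tau)$. By Proposition \ref{profile},
\[
|\rho_kV_t-\Delta(V^m)|=|\rho_k-\rho_\infty|\,|V_t|
\le C\tau^{-1}|\rho_k-\rho_\infty|\,h\,.
\]
In Proposition \ref{stab} we have $M(t)\le C(1+t^{-\sigma}+t^{-\lambda_\alpha})$. Both
$\sigma$ and $\lambda_\alpha$ are smaller than $1/(m-1)$, so
$\int_0^2M^{m-1}dt\le C$ uniformly in $k$ and $\tau$. Moreover,
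$|V(t)-\U(t)|\le C\tau h$ for $t\ge1$. Therefore, for $1\le t\le2$,
\[
\norm{(u_k(t)-\U(t))\rho_k}_X\le C\Big(\norm{(f_k-h)\rho_k}_X
+\tau^{-1}\norm{(\rho_k-\rho_\infty)h}_X
+\norm{(h-\U(\tau))\rho_\infty}_X+\tau\Big).
\]
As $k\to\infty$, the first two terms vanish by \eqref{hypk} and Lemma \ref{norms}(c).
The last two then vanish as $\tau\to0$, by \eqref{Ubounds} and Lemma \ref{norms}(c).

\medskip
\noindent\textbf{Claim 2:} \emph{For every $T\in(1,2]$, the functions
$W_k:=\int_1^T(u_k^m-\U^m)\,dt$ tend to $0$ in $L^\infty(\Omega)$.}

Integrating the two equations in time, we find
\[
\Delta W_k=\rho_k\big(u_k(T)-u_k(1)\big)-\rho_\infty\big(\U(T)-\U(1)\big)\,,
\qquad\text{so that}\qquad|\Delta W_k|\le C|x|^{-\gamma}.
\]
Lemma \ref{mean}, applied to $\pm W_k$, and \eqref{Omega} give
\[
\norm{W_k}_{L^\infty(\Omega)}\le C\,C_\Omega\,\varepsilon^{-N}\norm{W_k\rho_k}_X
+C\varepsilon^{2-\gamma}.
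\]
Since $|W_k|\le C\int_1^T|u_k-\U|\,dt$, Claim 1 shows that $\norm{W_k\rho_k}_X\to0$.
It remains to let $k\to\infty$ and then $\varepsilon\to0$.

\medskip
\noindent\textbf{End of proof.}
Let $\eta\in(0,1)$ be so small that $T:=(1-\eta)^{1-m}\le2$. Let $u_k^\pm$ be the
solutions with density $\rho_k$ and data
\[
f_k^\pm:=f_k\pm\eta\,|f_k|\,.
\]
We have $|f_k^\pm|\le2|f_k|$ and $|f_k^\pm-(1\pm\eta)h|\le2|f_k-h|$. So these data
satisfy \eqref{hypk} with $2a$ and $(1\pm\eta)b$ in place of $a$ and $b$. Hence Claim 2
applies to $u_k^\pm$, with $\U$ replaced by
\[
\U^\pm(t):=(1\pm\eta)\,\U\big((1\pm\eta)^{m-1}t\big)\,.
\]

For $t\in[1,T]$, the number $\mu:=t^{-1/(m-1)}$ lies in $[1-\eta,1]$, and so
$f_k^-\le\mu f_k\le f_k^+$. By \eqref{hom}, the solution with datum $\mu f_k$ equals
$\mu\,u_k(1)$ at time $t$. Comparison therefore gives
\begin{equation}\label{trap}
u_k^-(t)\le\mu\,u_k(1)\le u_k^+(t)\qquad\forall t\in[1,T]\,.
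\end{equation}
We raise \eqref{trap} to the power $m$, use $0\le1-\mu^m\le m\eta$ and
$|u_k(1)|\le C$, and average over $t$:
\[
\frac1{T-1}\int_1^Tu_k^-(t)^m\,dt-C\eta\;\le\;u_k(1)^m\;\le\;
\frac1{T-1}\int_1^Tu_k^+(t)^m\,dt+C\eta\,.
\]
By Claim 2, the two averages converge in $L^\infty(\Omega)$ to those of $(\U^\pm)^m$.
Since $T-1\le C\eta$, \eqref{Ubounds} gives $|\U^\pm(t)^m-\U(1)^m|\le C\eta$ for
$t\in[1,T]$. Thus
\[
\limsup_{k\to\infty}\norm{u_k(1)^m-\U(1)^m}_{L^\infty(\Omega)}\le C\eta\,,
\]
with $C$ independent of $\eta$. We conclude by letting $\eta\to0$, because the inverse
of $s\mapsto s^m$ is uniformly continuous on $\R$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Take $X=\Phi$ for Theorem \ref{thmA} and $X=*$ for Theorem \ref{thmB}. Let
$\norm\cdot$ be the norm in which convergence is claimed. Given $t_k\to+\infty$, put
\[
\xi_k:=t_k^\beta\,,\qquad\rho_k:=\rho_{\xi_k}\,,\qquad
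v_k(x):=t_k^{\lambda_\alpha}u(t_k^\beta x,t_k)\,.
\]
We must show that $\norm{v_k-\U(1)}\to0$. After discarding finitely many $k$, the
hypotheses and Lemma \ref{norms}(a),(c) show that $\xi_k\ge1$ and that the data
$u_{0\xi_k}$ satisfy \eqref{hypk} for some $a$. It only remains to replace them by
regular data.

Let $S_{k,j}f:=\max\{-j\xi_k^\alpha,\min\{f,j\xi_k^\alpha\}\}\,\chi_{B_{j/\xi_k}}$, and
let $u_{k,j}$ be the solution with density $\rho_k$ and datum $S_{k,j}u_{0\xi_k}$. By
(W2) and scaling, $u_{k,j}(1)\to v_k$ in $L^1_{\rm loc}$ as $j\to\infty$. The norm
$\norm\cdot$ is lower semicontinuous under this convergence. Using also Lemma
\ref{norms}(c), we can choose $j=j(k)$ such that
\[
\min\{1,\norm{v_k-\U(1)}\}\le\norm{u_{k,j}(1)-\U(1)}+\tfrac1k\,,\qquad
\norm{(S_{k,j}h-h)\rho_k}_X\le\tfrac1k\,.
\]
The regular data $f_k:=S_{k,j(k)}u_{0\xi_k}$ satisfy \eqref{hypk}, because
\[
|f_k|\le|u_{0\xi_k}|\,,\qquad|f_k-h|\le|u_{0\xi_k}-h|+|S_{k,j(k)}h-h|\,.
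\]
So Proposition \ref{key} applies, and it suffices to check that
$w_k:=u_{k,j(k)}(1)-\U(1)$ satisfies $\norm{w_k}\to0$. For the $L^\infty$ norms this
is the second limit in \eqref{concl}. For the $L^p$ norms, $|w_k|\le C$ and
\eqref{rho1} give, for every $\delta\in(0,1)$,
\[
\int_{\R^N}|w_k|^p\,\Phi\,|x|^{-\gamma}\,dx\le
C_p\big(\delta^{N-\gamma}+\delta^{-\gamma}\norm{w_k\rho_k}_\Phi\big),
\]
upon splitting the integral at $|x|=\delta$. By the first limit in \eqref{concl}, the
right-hand side vanishes as $k\to\infty$ and then $\delta\to0$.
\end{proof}

\section{ODE analysis and self-similarity}\label{secode}

\begin{proof}[Proof of Proposition \ref{profile}]
Put $n:=N-\gamma>\alpha$ and $\kappa:=c\beta$. For positive continuous $g$, the first
two lines of \eqref{ode} are equivalent to
\begin{equation}\label{int}
-r^{N-1}(g^m)'=\kappa\big(r^ng-(n-\alpha)I\big)\,,\qquad
I(r):=\int_0^rs^{n-1}g(s)\,ds\,.
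\end{equation}
Indeed, \eqref{int} is obtained on multiplying the equation by $r^{N-1}$ and
integrating. Conversely, it implies the equation and
$g'=O(r^{1-\gamma})=o(r^{-\gamma/2})$.

\medskip
\noindent\emph{Step 1: the solution with $g(0)=1$.}
One more integration turns \eqref{int} into
\[
g(r)^m=1-\kappa\int_0^rs^{1-\gamma}
\Big(g(s)-(n-\alpha)\int_0^1\theta^{n-1}g(\theta s)\,d\theta\Big)ds\,.
\]
As $s^{1-\gamma}$ is integrable at $0$, the contraction principle for the unknown $g^m$
gives a unique local solution. We continue it as long as it is positive. Near $0$ we
have $-(g^m)'\sim\kappa\frac\alpha n\,r^{1-\gamma}>0$. At a first zero of $g'$ we would
have $(g^m)''\ge0$, whereas \eqref{ode} gives $(g^m)''<0$ there. So $g'<0$ throughout,
and consequently $I\ge r^ng/n$. Together with \eqref{int}, this shows that
\[
y:=1-\frac{(n-\alpha)I}{r^ng}\qquad\text{satisfies}\qquad0<y\le\frac\alpha n<1\,.
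\]
In particular $(n-\alpha)r^{-n}I<g\le1$. Hence $g$ stays away from $0$ and $g'$ stays
bounded as $r$ approaches any finite positive value, and the solution is global.

\medskip
\noindent\emph{Step 2: behavior at infinity.}
Let a dot denote $r\frac d{dr}$, and let $q:=-\dot g/g>0$. Identity \eqref{int} reads
\begin{equation}\label{yq}
y=\frac m\kappa\,r^{\gamma-2}g^{m-1}q
=-\frac m{\kappa(m-1)}\,r^{\gamma-1}(g^{m-1})'.
\end{equation}
Since $r^{\gamma-2}\le1$ for $r\ge1$, it follows that
\begin{equation}\label{yint}
\int_1^\infty y\,\frac{dr}r\le\frac m{\kappa(m-1)}<+\infty\,.
\end{equation}
We have $\dot I/I=(n-\alpha)/(1-y)$. Logarithmic differentiation of $1-y$, and then of
the first equality in \eqref{yq}, gives
\begin{equation}\label{sys}
\dot y=\alpha-ny-q(1-y)\,,\qquad
\frac{\dot q}q=mq-(N-2)-\frac{q-\alpha}y\,.
\end{equation}
From $\dot y\le\alpha$ and $y\le\alpha$ we get
$y(r)^2\le2\alpha\int_{r/e}^ry\,\frac{ds}s$. So $y\to0$ as $r\to+\infty$, by
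\eqref{yint}. Next,
\[
r\frac d{dr}\log\big(r^{\alpha-n}I\big)=\frac{(n-\alpha)\,y}{1-y}
\]
is integrable on $(1,+\infty)$ with respect to $dr/r$. Therefore
\[
r^\alpha g=\frac{n-\alpha}{1-y}\;r^{\alpha-n}I\longrightarrow L\in(0,+\infty)
\qquad\text{as }r\to+\infty\,.
\]
Finally, once $y<1/(2m)$, the second equation in \eqref{sys} gives $\dot q<0$ wherever
$q\ge2\alpha$. Since $q=O(r^{2-\gamma})$ near $0$, the function $q$ is bounded on
$(0,+\infty)$.

\medskip
\noindent\emph{Step 3: scaling.}
The unique solution of \eqref{int} with value $\ell>0$ at the origin is
$\ell\,g(\ell^{-(m-1)/(2-\gamma)}r)$. Its limit constant at infinity is
$\ell^{1/((2-\gamma)\beta)}L$, which equals $b$ for exactly one $\ell$. This proves
existence and uniqueness of $g_\alpha$. Multiplying $\ell$ by $\mu^{(2-\gamma)\beta}$
proves the last assertion of the proposition.

With $q$ now the logarithmic slope of $g_\alpha$, evaluated at $t^{-\beta}|x|$, we have
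\begin{equation}\label{Ut}
\U_t=\beta\,(q-\alpha)\,\U/t\,.
\end{equation}
Then \eqref{Ubounds} follows from the boundedness of $q$ and $g_\alpha$ and from
$r^\alpha g_\alpha\to b$. For $x\ne0$, the equation
$\rho_\infty\,\U_t=\Delta(\U^m)$ is a restatement of \eqref{ode}. It holds across the
origin because $g_\alpha$ is bounded and $r^{N-1}(g_\alpha^m)'\to0$ as $r\to0^+$.
\end{proof}

\begin{rem}
The transition effect found in \cite{MPQ}, which we did not need, can be read off
\eqref{sys} and \eqref{Ut}. Where $q=\alpha$ we have
$\dot q=\alpha(m\alpha-N+2)$. If $m\alpha<N-2$, then $q$ cannot reach $\alpha$ from
below. The same is true if $m\alpha=N-2$, since $q-\alpha$ then solves a homogeneous
linear equation. In both cases $\U_t<0$. If $m\alpha>N-2$, then $q$ crosses $\alpha$ at
most once, upwards, and it does cross. Otherwise
$\alpha-q=r\frac d{dr}\log(r^\alpha g)$ would be positive and integrable at infinity
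with respect to $dr/r$, and $\dot q/q\ge(m\alpha-N+2)-m(\alpha-q)$ would force
$q\to+\infty$.
\end{rem}

\appendix

\section{Elementary properties of the norms}\label{app}

\begin{proof}[Proof of Lemma \ref{norms}]
(a) If $|z|\ge1$, then $\frac14|z|^{\gamma/2}\le d(z)\le|z|^{\gamma/2}$ and the bound
is immediate. If $|z|<1$, then $D_z\subset B_{3/2}$. The set $B_{3/2}\setminus\{0\}$ is
covered by finitely many unit balls with centers on $\partial B_1$, because such a ball
$B_1(e)$ contains $x$ as soon as $e\cdot x>\frac34|x|$ and $|x|<\frac32$.

\smallskip
(b) For $X=*$, cover $2D_z$ by at most $C$ balls of radius $d(z)/2$ with centers
$z_i\in2D_z$. Since $\frac12d(z)\le d(z_i)\le\frac32d(z)$, the balls $D_{z_i}$ also
cover $2D_z$, and $\int_{2D_z}|G|\,dx\le Cd(z)^{N-2}\norm G_*$.

For $X=\Phi$ we use the classical Harnack inequality \cite[Corollary 8.21]{GT}: a
positive solution of $\Delta v=Qv$ in $B_3$ satisfies
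$\sup_{B_2}v\le C\inf_{B_2}v$, with $C$ depending only on $N$ and a bound for $|Q|$. By
\eqref{adm}, $|\Delta\Phi|\le Cd(z)^{-2}\Phi$ in $3D_z$. After rescaling, we find that
$\Phi$ is comparable to $\Phi(z)$ in $2D_z$, uniformly in $z$. Since $d$ is
$\frac14$-Lipschitz, for every $x$ we have
\begin{equation}\label{incl}
B_{4d(x)/5}(x)\subset\{z:x\in D_z\}\subset\{z:x\in2D_z\}\subset B_{4d(x)}(x)\,.
\end{equation}
Fubini's theorem thus gives, for $i=1,2$ and every $F$,
\[
C^{-1}\norm F_\Phi\le\int_{\R^N}\frac{\Phi(z)}{d(z)^N}\int_{iD_z}|F|\,dx\,dz
\le C\norm F_\Phi\,,
\]
which implies (b).

\smallskip
(c) For $X=\Phi$, this is dominated convergence together with \eqref{adm}. Let $X=*$.
If $|z|\ge1$, then $|x|\ge(1+|z|)/4$ in $D_z$, so that
\[
d(z)^{2-N}\int_{D_z}|x|^{-\alpha-\gamma}\,dx\le C|z|^{-\alpha}.
\]
This is uniformly small for large $|z|$. For $z$ in a bounded set, the balls $D_z$ lie
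in a fixed ball, where dominated convergence applies because $\alpha+\gamma<N$.
\end{proof}

Finally, the first inclusion in \eqref{incl} and Fubini's theorem give, for $R\ge1$,
\[
\int_{B_R}|F|\,dx\le C\int_{B_{2R}}d(z)^{-N}\int_{D_z}|F|\,dx\,dz
\le CR^{N-\gamma}\norm F_*\,.
\]
Taking $F=u_{0\xi}\,\rho_\xi$ for one large $\xi$, we obtain the growth condition in
(W2).

\begin{thebibliography}{99}

\bibitem{AR} N.D. Alikakos, R. Rostamian, \emph{On the uniformization of the solutions
of the porous medium equation in $\R^N$}, Israel J. Math. \textbf{47} (1984), 270--290.

\bibitem{BC} P. B\'enilan, M.G. Crandall, \emph{Regularizing effects of homogeneous
evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ.
Press, Baltimore, 1981, 23--39.

\bibitem{BCP} P. B\'enilan, M.G. Crandall, M. Pierre, \emph{Solutions of the porous
medium equation in $\R^N$ under optimal conditions on initial values}, Indiana Univ.
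Math. J. \textbf{33} (1984), 51--87.

\bibitem{BE} M. Bonforte, J. Endal, \emph{Nonlocal nonlinear diffusion equations.
Smoothing effects, Green functions, and functional inequalities}, J. Funct. Anal.
\textbf{284} (2023); arXiv:2205.06850.

\bibitem{BV} M. Bonforte, J.L. V\'azquez, \emph{A priori estimates for fractional
nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal.
\textbf{218} (2015), 317--362.

\bibitem{FK} A. Friedman, S. Kamin, \emph{The asymptotic behavior of gas in an
$n$-dimensional porous medium}, Trans. Amer. Math. Soc. \textbf{262} (1980), 551--563.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GMPS} G. Grillo, M. Muratori, T. Petitt, N. Simonov, \emph{A porous medium
equation with rough weights: sharp Widder theory}, arXiv:2506.08159.

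\bibitem{KU} S. Kamin, M. Ughi, \emph{On the behaviour as $t\to\infty$ of the solutions
of the Cauchy problem for certain nonlinear parabolic equations}, J. Math. Anal. Appl.
\textbf{128} (1987), 456--469.

\bibitem{K} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J.
Math. \textbf{13} (1972), 135--148.

\bibitem{MP} M. Muratori, T. Petitt, \emph{An inhomogeneous porous medium equation with
large data: well-posedness}, J. Differential Equations \textbf{377} (2023), 712--758;
arXiv:2206.09832.

\bibitem{MPQ} M. Muratori, T. Petitt, F. Quir\'os, \emph{An inhomogeneous porous medium
equation with non-integrable data: asymptotics}, Nonlinear Anal. (2026),
doi:10.1016/j.na.2025.113979. Our numbering and comparisons refer to the preprint
arXiv:2403.12854.

\bibitem{P} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$
with initial datum a measure}, Nonlinear Anal. \textbf{6} (1982), 175--187.

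\bibitem{RV} G. Reyes, J.L. V\'azquez, \emph{Long time behavior for the inhomogeneous
PME in a medium with slowly decaying density}, Commun. Pure Appl. Anal. \textbf{8}
(2009), 493--508.

\bibitem{V} J.L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory},
Oxford Univ. Press, Oxford, 2007.

\end{thebibliography}

\end{document}
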